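\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,thm-restate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\minipar}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\DG}{\mathrm{DG}}
\newcommand{\GG}{\mathrm{GG}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\pne}{\mathsf{ne}}
\newcommand{\pnw}{\mathsf{nw}}
\newcommand{\pse}{\mathsf{se}}
\newcommand{\psw}{\mathsf{sw}}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rt}{right}
\DeclareMathOperator{\bt}{bottom}
\DeclareMathOperator{\lt}{left}

\begin{document}

\title{Squares, staircases, and Hamiltonian cycles\\ in order-1 Delaunay graphs}
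\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that in the $L_\infty$ and $L_1$ metrics the order-$1$ Delaunay graph
  of every set of $n\ge 3$ points in the plane is Hamiltonian. For $L_\infty$
  this means that the points can be ordered cyclically so that any two
  consecutive ones lie on the boundary of an axis-parallel square with at most
  one point of the set in its interior. Until now this was known with seven
  points in place of one. Order $0$ does not suffice, so the new bound is
  optimal. It establishes for these two metrics the statement that Abellanas et
  al.\ conjectured for the Euclidean metric, where it remains open. The result
  also holds for Gabriel graphs and for every parallelogram in place of the
  square, but it fails for triangles.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a convex body and $P$ a finite set of points in the plane. A
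\emph{homothet} of $K$ is a translate of a positively scaled copy of $K$. The
\emph{order-$k$ Delaunay graph} $k$-$\DG_K(P)$ joins $p,q\in P$ if some homothet
of $K$ has $p$ and $q$ on its boundary and at most $k$ points of $P$ in its
interior. Admitting only smallest homothets through $p$ and $q$ gives a
subgraph, the \emph{order-$k$ Gabriel graph} $k$-$\GG_K(P)$. A disk yields the
usual Euclidean graphs. The axis-parallel square $\square$ yields those of the
$L_\infty$ metric, and its rotation by $45^\circ$ those of the $L_1$ metric.

Dillencourt~\cite{d87} showed that a Euclidean Delaunay triangulation need not
be Hamiltonian. Raising the order adds edges, which leads to the question of the
least order that guarantees a Hamiltonian cycle. For disks, a theorem of Chang,
Tang, and Lee~\cite{ctl91} implies that order $19$ is enough. Abellanas et
al.~\cite{abghnr09} lowered the bound to $15$ and conjectured that the true
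value is $1$. Kaiser, Saumell, and Van Cleemput~\cite{ksv15} lowered it to $10$.

For squares, \'Abrego et al.~\cite{aafhkmu09} proved that the graph of order $0$
always has a Hamiltonian path. It need not have a Hamiltonian cycle. Bose, Cano,
Saumell, and Silveira~\cite{bcss20} studied the least sufficient order for
general shapes and obtained the upper bounds $24$ for every convex body, $15$ for
point-symmetric ones, and $7$ for squares. This left the value for squares
between $1$ and $7$.

These bounds on the order are obtained by choosing a Hamiltonian cycle whose
long edges are as short as possible and applying a packing argument to its
edges. For disks this method cannot give a bound below~$8$~\cite{bms16}. We
build the cycle from the planar structure of the Delaunay graph instead.

\minipar{Our results.} In Section~\ref{sec:cycles} we determine the least order
for squares.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
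  For every set $P$ of $n\ge 3$ points in the plane, the graph
  $1$-$\GG_\square(P)$, and hence also $1$-$\DG_\square(P)$, is Hamiltonian.
\end{restatable}

For points in general position we prove slightly more: every edge of the cycle
lies in a \emph{closed} square that contains at most one further point. An affine
map takes the homothets of a parallelogram to the axis-parallel squares, so
Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:para}
  If $K$ is a parallelogram and $|P|\ge 3$, then $1$-$\GG_K(P)$ and
  $1$-$\DG_K(P)$ are Hamiltonian. In particular, this holds in the $L_1$ metric.
\end{corollary}

The simple examples in Section~\ref{sec:lower} show that the order cannot be
lowered, and that the shape matters.

\begin{restatable}{proposition}{lowerprop}\label{prop:lower}
  For every $n\ge 3$ there is a set $P$ of $n$ points such that
  $0$-$\DG_\square(P)$ is not Hamiltonian. For every triangle $K$ there is a set
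  $P$ of five points such that $1$-$\DG_K(P)$ is not Hamiltonian.
\end{restatable}

As in~\cite{aafhkmu09}, we surround $P$ by four distant points and obtain a
triangulation without separating triangles (Section~\ref{sec:delaunay}). The
outer boundary of the Delaunay graph of $P$ then consists of four induced paths.
Theorems in the style of Whitney~\cite{w31} and Dillencourt~\cite{d90} can handle
three such paths (Section~\ref{sec:frames}), and the fourth one is a real
obstruction. We remove it by replacing a part of the graph with an auxiliary
vertex and exchanging some edges for edges of order $1$. The auxiliary vertex is
later eliminated according to which two of its edges the cycle uses. Cardinal et
al.~\cite{chktw18} eliminate dummy vertices in this manner to bound flip
distances. In our case the vertex is replaced by a Hamiltonian path with
controlled endpoints, which we construct in Section~\ref{sec:paths}.

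\section{Notation}\label{sec:notation}

\minipar{Points and squares.} A \emph{square} is always closed and
axis-parallel. For a point $p=(x_p,y_p)$ we denote the four open quadrants with
apex $p$ by $\NE(p)$, $\NW(p)$, $\SW(p)$, and $\SE(p)$. The smallest closed
axis-parallel rectangle containing $p$ and $q$ is $\bx(p,q)$. A finite set is in
\emph{general position} if no two of its points share a coordinate and no four
lie on the boundary of a square. We assume general position until
Section~\ref{sec:finish}. The highest, rightmost, lowest, and leftmost points of
a nonempty set $P$ are $\tp(P)$, $\rt(P)$, $\bt(P)$, and $\lt(P)$.

Let $G_k(P)$ be the graph on $P$ in which $p$ and $q$ are adjacent if some square
contains $p$, $q$, and at most $k$ other points of $P$. We use the following
facts without further mention.
\begin{itemize}
\item Every square that contains $p$ and $q$ contains a \emph{smallest} such
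  square, of side length $\|p-q\|_\infty$. This square has $p$ and $q$ on its
  boundary, and on one of the two axes it has the same projection as $\bx(p,q)$.
  In particular, $G_k(P)$ is a subgraph of $k$-$\GG_\square(P)$.
\item Since $P$ is finite, an adjacency can also be certified by a closed
  axis-parallel quadrant or halfplane in place of a square.
\item If $pq$ is an edge of $G_0(P)$, then $\bx(p,q)$ contains no other point of
  $P$.
\item For $a\in P$ we have $G_0(P)-a\subseteq G_0(P\setminus\{a\})\subseteq
  G_1(P)$.
\end{itemize}

\minipar{Plane graphs.} A \emph{near-triangulation} is a $2$-connected plane
graph whose bounded faces are triangles. A \emph{chord} is an edge that joins two
vertices of the outer cycle and does not belong to it. A near-triangulation is
\emph{clean} if no triangle has a vertex in its interior, so that every triangle
bounds a face.

A \emph{frame} is a clean near-triangulation whose outer cycle is a chordless
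$4$-cycle. The vertices of this cycle are the \emph{poles} $\pne,\pse,\psw,\pnw$,
in clockwise order. Deleting the poles leaves the \emph{inner graph}. The inner
neighbors of a pole form a path, the \emph{staircase} of that pole. As a frame is
clean, each staircase is an induced path, and the staircases of two consecutive
poles share exactly one vertex, which we call a \emph{corner}.

If we delete some consecutive poles from a frame, then the outer face of the
remaining graph is bounded by the closed walk that consists of their staircases
and the other poles. Whenever this walk is a cycle, the remaining graph is a
clean near-triangulation. A frame is \emph{proper} if no inner vertex is adjacent
to two opposite poles. In a proper frame the four staircases form a cycle with
four distinct corners, so the inner graph is a clean near-triangulation.

\section{Hamiltonian Cycles in Frames}\label{sec:frames}

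The only substantial external result that we need is the Three Edge Lemma.

\begin{theorem}[Thomas and Yu~\cite{ty94}, Sanders~\cite{s96}]\label{thm:three}
  Let $H$ be a $2$-connected plane graph with outer cycle $C$, and let
  $e_1,e_2,e_3$ be edges of $C$. Then $H$ has a cycle $Z$ through $e_1,e_2,e_3$
  such that every component of $H-V(Z)$ has at most three neighbors on $Z$, and
  at most two if it contains a vertex of $C$.
\end{theorem}

The next two lemmata are variants of the theorems of Whitney~\cite{w31} and
Dillencourt~\cite{d90}. We derive them in the form in which we use them.

\begin{lemma}\label{lem:three}
  Let $H$ be a clean near-triangulation with outer cycle $C$, and let $E_0$ be a
  set of at most three edges of $C$. If no chord has both ends in the same
  component of $C-E_0$, then $H$ has a Hamiltonian cycle that contains $E_0$.
\end{lemma}
\begin{proof}
  Enlarging $E_0$ preserves the hypothesis, so let $|E_0|=3$. Take the cycle $Z$
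  from Theorem~\ref{thm:three}, and suppose that $H-V(Z)$ has a component $X$.
  Join a new vertex $o$ to all vertices of $C$. The result is a maximal planar
  graph, and in such a graph every separating set of at most three vertices forms
  a separating triangle.

  If $X$ avoids $C$, then its at most three neighbors separate it from $o$. Thus
  $X$ lies inside a triangle of $H$, although $H$ is clean.

  Otherwise, take a maximal subpath of $C$ in $X$, and let $s$ and $t$ be the
  vertices of $C$ just before and after it. They lie on $Z$ and in the same
  component of $C-E_0$, and they are distinct because $Z$ has at least three
  vertices on $C$. Hence they are the only neighbors of $X$ in $H$, and
  $\{s,t,o\}$ separates $X$ from a third vertex of $Z$. So $sto$ is a separating
  triangle, which means that $st$ is a chord. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:frame}
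  The inner graph $H$ of a proper frame is Hamiltonian if
  \begin{enumerate}[label=(\alph*)]
  \item some chord of $H$ joins the staircases of two opposite poles, or
  \item no chord of $H$ joins the staircases of $\pne$ and $\pse$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $C$ be the outer cycle of $H$. In case (a), the chord $e$ divides $H$ into
  two clean near-triangulations. Each is bounded by $e$ and a subpath of $C$ with
  at most two corners among its interior vertices. Apply Lemma~\ref{lem:three} to
  each part, where $E_0$ consists of $e$ and one outer edge at each of these
  corners. This is possible because staircases are induced paths. The union of
  the two resulting cycles, without $e$, is a Hamiltonian cycle of $H$.

  In case (b), let $E_0$ contain one edge of $C$ at each of the three corners
  other than the common corner of the $\pne$- and $\pse$-staircases. Every
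  component of $C-E_0$ lies in a single staircase or in the union of these two,
  so Lemma~\ref{lem:three} applies.
\end{proof}

\section{The Delaunay Frame}\label{sec:delaunay}

Given a nonempty set $P$, choose a large number $M$ and place the poles
$\pne,\pse,\psw,\pnw$ near $(M,M)$, $(M,-M)$, $(-M,-M)$, and $(-M,M)$, keeping
general position. Let $F(P)$ be the straight-line drawing of
$G_0(P\cup\{\pne,\pse,\psw,\pnw\})$. We use the same poles for all subsets of
$P$. The following lemma is essentially known from~\cite{aafhkmu09}. We include a
proof.

\begin{lemma}\label{lem:delaunay}
  The drawing $F(P)$ is a frame with inner graph $G_0(P)$. The $\pne$-staircase
  consists of the points $p\in P$ with $\NE(p)\cap P=\emptyset$, in the order of
  their $x$-coordinates, and likewise for the other poles. The corners are
  $\tp(P)$, $\rt(P)$, $\bt(P)$, and $\lt(P)$.
\end{lemma}
\begin{proof}
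  A smallest square containing two points of $P$ contains no pole, so the poles
  do not affect the edges within $P$. Consecutive poles are adjacent, as a
  halfplane shows. Opposite poles are not, as their box contains $P$. If
  $\NE(p)\cap P=\emptyset$, then the closure of $\NE(p)$ certifies the edge from
  $p$ to $\pne$. Otherwise $\bx(p,\pne)$ contains another point.

  \minipar{The drawing is plane.} No edge passes through a vertex. Suppose that
  edges $pq$ and $rs$ with four distinct endpoints cross. Let $Q$ and $Q'$ be
  squares that certify them, where $Q$ is not larger than $Q'$. After reflections
  we may assume that $Q$ extends neither to the left of $Q'$ nor below it. Let
  $(\alpha,\beta)$ be the upper right corner of $Q'$, and let
  $U=\{x\le\alpha,\ y\le\beta\}$. Then $p,q\notin U$, but the segment $pq$ meets
  $U$. So we may assume that $x_p\le\alpha<x_q$ and $y_q\le\beta<y_p$. The part of
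  $U$ on or above the line $pq$ is contained in $\bx(p,q)\subseteq Q$. One of $r$
  and $s$ lies in this part, a contradiction.

  \minipar{The bounded faces are triangles.} We claim that an edge $pq$ with an
  endpoint in $P$ has a triangular face on either side. By symmetry, assume that
  $p\in\NW(q)$ and consider the side above the edge. Start with a smallest square
  that certifies $pq$. Slide it up or to the right, keeping $p$ and $q$ on its
  boundary, until its lower left corner is $(x_p,y_q)$. Then enlarge it with this
  corner fixed. The square eventually contains $\pne$, so there is a first moment
  at which it contains a third vertex $r$. This vertex is unique and lies on the
  boundary of the square, above the line $pq$. No two of $p,q,r$ lie on the same
  side of the square, so a small translation drops any one of them and keeps the
  other two. Hence $pqr$ is a triangle of $F(P)$. It contains no other vertex and
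  therefore bounds a face.

  There is at least one edge as in the claim, namely the one from $\tp(P)$ to
  $\pne$. The boundary of the union of all bounded triangular faces can only use
  edges between poles. So these faces cover the quadrilateral of the poles.

  \minipar{The drawing is clean.} If a vertex $v$ lies inside a triangle, then two
  vertices of the triangle lie in opposite quadrants of $v$. Their box contains
  $v$, so they cannot be adjacent.

  Finally, let $p$ and $q$ be neighbors of $\pne$ in $P$ that are consecutive in
  $x$-order, with $x_p<x_q$. The quadrant $\{x\ge x_p,\ y\ge y_q\}$ contains no
  other point of $P$, so they are adjacent. This gives the order of the
  staircase, and the statement about the corners follows.
\end{proof}

\section{Hamiltonian Paths from an Extreme Point}\label{sec:paths}

A point $v\in P$ \emph{splits} $P$ if $\NW(v)$ and $\SE(v)$ contain no point of
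$P$. Up to a reflection, such a point exists exactly when $F(P)$ is not proper.
We first list the edges that are available around it.

\begin{lemma}\label{lem:split}
  Suppose that $v$ splits $P$, and let $A=P\cap\SW(v)$ and $B=P\cap\NE(v)$.
  \begin{enumerate}[label=(\alph*)]
  \item The graphs $G_1(A)$, $G_1(B)$, and $G_1(B\cup\{v\})$ are subgraphs of
    $G_1(P)$.
  \item In $G_1(P)$ the point $v$ is adjacent to every $z\in A$ with
    $|\NE(z)\cap A|\le 1$ and to every $z\in B$ with $|\SW(z)\cap B|\le 1$.
  \item If $A$ and $B$ are nonempty, then $\tp(A)$ and $\lt(B)$ are adjacent in
    $G_1(P)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Each set in (a) is separated from the rest of $P$ both by a vertical and by a
  horizontal line. So a smallest square containing two of its points avoids the
  rest of $P$. For (b), let $z\in A$ and take the smallest square with lower left
  corner $z$ that contains $v$. It avoids $B$, and its points in
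  $A\setminus\{z\}$ lie in $\NE(z)$. The case $z\in B$ is symmetric. For (c), the
  quadrant $\{x\le x_{\lt(B)},\ y\ge y_{\tp(A)}\}$ contains only $\tp(A)$, $v$,
  and $\lt(B)$.
\end{proof}

The next lemma is also valid after any symmetry of the square has been applied to
its statement.

\begin{lemma}\label{lem:paths}
  Let $P$ be nonempty.
  \begin{enumerate}[label=(\alph*)]
  \item $G_0(P)$ has a Hamiltonian path from $\tp(P)$ to a point $z$ with
    $\SW(z)\cap P=\emptyset$.
  \item $G_1(P)$ has a Hamiltonian path from $\tp(P)$ to a point $z$ with
    $|\NE(z)\cap P|\le 1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Delete $\pne$ and $\pse$ from $F(P)$. Their staircases share only $\rt(P)$,
  so the remaining graph is a clean near-triangulation with outer cycle
  \[
    C=(\pnw,\ \tp(P),\ \dots,\ \rt(P),\ \dots,\ \bt(P),\ \psw).
  \]
  Let $E_0$ consist of the two edges of $C$ at $\pnw$ and the edge that follows
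  $\rt(P)$. The only neighbor of $\psw$ on the $\pse$-staircase is $\bt(P)$, so
  Lemma~\ref{lem:three} applies. Removing $\pnw$ and $\psw$ from the Hamiltonian
  cycle leaves the required path.

  (b) We use induction on $|P|$. If some point splits $P$, let $v$ be the highest
  such point and define $A$ and $B$ as in Lemma~\ref{lem:split}. If also
  $A\ne\emptyset$, then by induction and Lemma~\ref{lem:split}(a,b) the graph
  $G_1(P)$ has a path $R$ from $v$ to $\tp(A)$ with vertex set $A\cup\{v\}$. If
  $A=\emptyset$, let $R$ be the single vertex $v$.

  Suppose that $v$ exists and $B=\emptyset$. Then $v=\tp(P)$, and $R$ is the
  required path, because $v$ is the only point of $P$ in $\NE(\tp(A))$ when
  $A\ne\emptyset$.

  In all other cases, let $P'=B\cup\{v\}$ if $v$ exists, and let $P'=P$ if it does
  not. No point other than $v$ splits $P'$. Hence the $\pnw$- and
  $\pse$-staircases of $F(P')$ are disjoint, except that they meet in
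  $v=\lt(P')=\bt(P')$ if $v$ exists. Deleting $\pnw$, $\psw$, and $\pse$ from
  $F(P')$ therefore leaves a clean near-triangulation with outer cycle
  \[
    C=(\pne,\ \tp(P'),\ \dots,\ \lt(P'),\ \dots,\ \bt(P'),\ \dots,\ \rt(P')).
  \]
  Let $E_0$ consist of the edges by which $C$, in this direction, enters
  $\tp(P')$, $\lt(P')$, and $\bt(P')$. The only neighbor of $\pne$ on the
  $\pse$-staircase is $\rt(P')$, so Lemma~\ref{lem:three} applies. After removing
  $\pne$ we obtain a Hamiltonian path of $G_0(P')$ from $\tp(P')=\tp(P)$ to a
  point $z$ with $\NE(z)\cap P=\emptyset$.

  If $P'=P$ we are done. Otherwise $A\ne\emptyset$, and the path uses the edge of
  $E_0$ between $v$ and $\lt(B)$. Replace this edge by $R$ followed by the edge
  from $\tp(A)$ to $\lt(B)$. By Lemma~\ref{lem:split}(a,c) the result is a
  Hamiltonian path of $G_1(P)$ with the same endpoints.
\end{proof}

\section{Hamiltonian Cycles of Order One}\label{sec:cycles}

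\mainthm*

\minipar{Proof outline.} We show that $G_1(P)$ is Hamiltonian for every set $P$ of
at least three points in general position. If $F(P)$ is not proper, two paths from
Lemma~\ref{lem:paths} can be joined into a cycle. If it is proper,
Lemma~\ref{lem:frame} fails to apply only when a chord $ab$ cuts off the right
corner. In a first step we replace the part behind $ab$ by a single vertex $\rho$.
In a second step we remove the chord and give $\rho$ a third inner neighbor,
without creating a new chord of the same kind. Then Lemma~\ref{lem:frame}(b)
applies. General position is removed at the end.

\minipar{Frames that are not proper.} After a reflection, some point $v$ splits
$P$. Define $A$ and $B$ as in Lemma~\ref{lem:split}. After a rotation by
$180^\circ$ we may assume that $A\neq\emptyset$. By Lemma~\ref{lem:paths}(b) and
Lemma~\ref{lem:split}(a,b), there is a path in $G_1(P)$ from $v$ to $\tp(A)$ with
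vertex set $A\cup\{v\}$. If $B=\emptyset$, then $v$ and $\tp(A)$ are the two
highest points of $P$. They are adjacent, and their edge closes the cycle.
Otherwise there is, by symmetry, a path from $v$ to $\lt(B)$ with vertex set
$B\cup\{v\}$, and the edge from Lemma~\ref{lem:split}(c) closes the cycle.

\minipar{The outermost chord.} From now on $F=F(P)$ is proper. By
Lemma~\ref{lem:frame} we may assume that no chord of $G_0(P)$ joins opposite
staircases, and that some chord joins a point $a$ of the $\pne$-staircase to a
point $b$ of the $\pse$-staircase. Neither $a$ nor $b$ is a corner, as the chord
would otherwise join opposite staircases or lie within one staircase. Let $\Pi_a$
be the part of the $\pne$-staircase from $\tp(P)$ to $a$, and let $\Pi_b$ be the
part of the $\pse$-staircase from $b$ to $\bt(P)$. Choose the chord so that
$|\Pi_a|+|\Pi_b|$ is minimum. Then
\begin{equation}\label{eq:outermost}
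  \text{$ab$ is the only edge of $G_0(P)$ between $\Pi_a$ and $\Pi_b$.}
\end{equation}
These assumptions are invariant under reflection in the $x$-axis, which exchanges
the roles of $a$ and $b$.

\subsection{First Step: Contract the Right Corner}

Define
\[
  W=\{p\in P: x_p>\max(x_a,x_b)\}\qquad\text{and}\qquad u=\tp(W).
\]
The set $W$ contains $\rt(P)$. As $\NE(a)$ and $\SE(b)$ contain no point of $P$,
every $p\in W$ satisfies $y_b<y_p<y_a$.

\begin{lemma}\label{lem:pocket}
  The set $W$ has the following properties.
  \begin{enumerate}[label=(\alph*)]
  \item It is the set of vertices inside the cycle $(\pne,a,b,\pse)$, and $u$ is
    the successor of $a$ on the $\pne$-staircase.
  \item Let $c\in P\setminus(W\cup\{a,b\})$ be adjacent to $u$ in $G_1(P)$. Then
    any two of $a,b,c$ are joined by a path in $G_1(P)$ whose set of interior
    vertices is $W$.
  \end{enumerate}
\end{lemma}
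\begin{proof}
  (a) A point of $P$ with height between $y_b$ and $y_a$ is inside the cycle
  exactly if it lies to the right of the segment $ab$. As $\bx(a,b)$ contains no
  third point, these are the points of $W$. A point inside the cycle that is
  higher than $a$ would lie in $\NE(a)$, and one that is lower than $b$ would lie
  in $\SE(b)$. This proves the first statement. Next, we note that
  \begin{equation}\label{eq:right}
    \text{$a$ is the only point $p\in P\setminus W$ with $x_p\ge x_a$ and $y_p>y_b$,}
  \end{equation}
  since any other such point would lie in $\bx(a,b)$ or in $\NE(a)$. Hence the
  quadrant $\{x\ge x_a,\ y\ge y_u\}$ contains only $a$ and $u$, which gives the
  second statement.

  (b) Let $Q$ be a square that certifies $ab$. All of $W$ lies to the right of
  $Q$. Consider a square $S$ in the strip $y_b\le y\le y_a$ that contains a point
  of $W$. It is not larger than $Q$ and reaches farther to the right, so each of
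  its points lies in $Q$ or to the right of $Q$. Thus
  \begin{equation}\label{eq:strip}
    S\cap P\subseteq W\cup\{a,b\}\quad\text{for every such square $S$.}
  \end{equation}
  A smallest square containing two points of $W$ either has the same
  $x$-projection as their box or lies in the open strip $y_b<y<y_a$. In the first
  case it clearly avoids $P\setminus W$, and in the second case it does so
  by~\eqref{eq:strip}. Hence $G_1(W)\subseteq G_1(P)$.

  Now let $z\in W$ with $|\NW(z)\cap W|\le 1$, and take the smallest square with
  lower right corner $z$ that contains $a$. It extends $\bx(a,z)$ upward or to the
  left. By~\eqref{eq:right} or~\eqref{eq:strip}, respectively, $a$ is its only
  point in $P\setminus W$. Its points in $W\setminus\{z\}$ lie in $\NW(z)$. So
  $az$ is an edge of $G_1(P)$. Symmetrically, $b$ is adjacent to every $z\in W$
  with $|\SW(z)\cap W|\le 1$.

  By Lemma~\ref{lem:paths}(a), the graph $G_1(W)$ has a Hamiltonian path from $u$
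  to a neighbor of $b$. As $u$ is adjacent to both $a$ and $c$, this path serves
  the pairs $\{a,b\}$ and $\{c,b\}$. By the mirror image of
  Lemma~\ref{lem:paths}(b), it also has a Hamiltonian path from $u$ to a neighbor
  of $a$, which serves the pair $\{c,a\}$.
\end{proof}

Let $F'$ be obtained from $F$ by replacing everything inside the cycle
$(\pne,a,b,\pse)$ with one vertex $\rho$ that is adjacent to these four vertices.
Since $a$ is not adjacent to $\pse$ and $b$ is not adjacent to $\pne$, the graph
$F'$ is again a proper frame. Its $\pne$-staircase is $\Pi_a$ followed by $\rho$,
and its $\pse$-staircase is $\rho$ followed by $\Pi_b$.

\subsection{Second Step: Remove the Chord}

We say that $p\in P$ is \emph{hidden by $a$} if $\NE(p)\cap P=\{a\}$, and
\emph{hidden by $b$} if $\SE(p)\cap P=\{b\}$. A point $p$ hidden by $a$ has the
following properties, and the mirrored ones hold for points hidden by $b$.
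\begin{enumerate}[label=(H\arabic*)]
\item\label{h:high} It lies to the left of and above all points of $W$. Indeed,
  $x_p<x_a$, and no point of $W$ is in $\NE(p)$.
\item\label{h:adj} It is adjacent to $a$ in $G_0(P)$, as the closure of $\NE(p)$
  shows.
\item\label{h:side} It lies on none of the staircases of $\pne$, $\pse$, and
  $\psw$ in $F$. For the first two, note that $a\in\NE(p)$ and $u\in\SE(p)$. If
  $p$ were on the third, then $pa$ would be a chord between opposite staircases.
\end{enumerate}

\begin{lemma}\label{lem:surgery}
  After possibly reflecting $P$ in the $x$-axis, there are a point
  $c\in P\setminus(W\cup\{a,b\})$ and a proper frame $F''$ on the vertex set of
  $F'$, with inner graph $H$, such that
  \begin{enumerate}[label=(\roman*)]
  \item the neighbors of $\rho$ in $H$ are $a$, $b$, and $c$;
  \item $cu$ and all edges of $H-\rho$ belong to $G_1(P)$;
  \item no chord of $H$ joins the staircases of $\pne$ and $\pse$.
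  \end{enumerate}
\end{lemma}
\begin{proof}
  We distinguish two cases. Adjacency refers to $F$ unless stated otherwise.

  \minipar{Case 1:} A point hidden by $a$ is adjacent to $b$, or a point hidden by
  $b$ is adjacent to $a$. By symmetry, let $c$ be hidden by $a$ and adjacent
  to $b$.

  The quadrant $\{x\ge x_c,\ y\ge y_u\}$ contains $c$, $a$, and $u$. Any further
  point $p\in P$ in it lies outside $W$ and outside $\NE(c)$, so $y_u<y_p<y_c$.
  If $x_p<x_b$, then $p\in\bx(c,b)$. Otherwise $x_b<x_p<x_a$ and $p\in\bx(a,b)$.
  Both are impossible, and so $cu$ is an edge of $G_1(P)$.

  By~\ref{h:adj} the triangle $abc$ exists in $F'$, and it bounds a face. Obtain
  $F''$ by flipping $ab$, that is, by replacing it with $c\rho$.
  By~\ref{h:side} the only common neighbors of $c$ and $\rho$ are $a$ and $b$, so
  $F''$ is clean. Its staircases are those of $F'$, so it is a proper frame.
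  Properties (i) and (ii) hold, and (iii) follows from~\eqref{eq:outermost}
  and~\ref{h:side}.

  \minipar{Case 2:} No point hidden by $a$ is adjacent to $b$, and no point hidden
  by $b$ is adjacent to $a$. By symmetry we may assume that
  \begin{equation}\label{eq:leftmost}
    \text{if there are hidden points, then the leftmost one is hidden by $b$.}
  \end{equation}

  \emph{Construction.} Consider the frame $F_a=F(P\setminus\{a\})$, and let $a^-$
  be the predecessor of $a$ on $\Pi_a$. The $\pne$-staircase of $F_a$ arises from
  that of $F$ by replacing $a$ with the (possibly empty) sequence of points hidden
  by $a$. Let $c$ be the predecessor of $u$ on this staircase. Then $cu$ is an
  edge of $F_a$, and hence of $G_1(P)$. The point $c$ is either $a^-$ or hidden by
  $a$. In both cases it is adjacent to $a$ and not to $\pse$. It is also not
  adjacent to $b$, by~\eqref{eq:outermost} or by the assumption of Case~2.

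  In cyclic order, the neighbors of $a$ in $F$ are
  \[
    q_0=\pne,\quad q_1=a^-,\quad \dots,\quad q_j=b,
  \]
  followed by some points of $W$, the last of which is $u$. We have $c=q_i$ for
  some $1\le i<j$. The plane drawing $F_a$ contains $F-a$, so its other edges are
  diagonals that triangulate the polygon formed by the neighbors of $a$. If $i=1$,
  let $D=\emptyset$. If $i>1$, then $q_0q_i$ is one of these diagonals, and we let
  $D$ consist of $q_0q_i$ and the diagonals inside the polygon $q_0q_1\cdots q_i$.

  Delete the edges $aq_0,\dots,aq_{i-1}$ from $F'$. This creates a face with
  boundary $(q_0,\dots,q_i,a,\rho)$. Triangulate it with the edges of $D$ and the
  edge $c\rho$, and call the result $F''$. In effect, $a$ has been moved from the
  staircase into the interior. Property (i) holds, and so does (ii), because $D$
  consists of edges of $F_a$.

  \emph{The graph $F''$ is a proper frame.} A triangle of $F''$ that is also a
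  triangle of $F'$ still bounds a face. The only common neighbors of $c$ and
  $\rho$ in $F''$ are $\pne$ and $a$, and both give faces. It remains to consider
  a triangle with an edge $pq\in D$ and third vertex $s$. We have $s\ne a$,
  because $q_i$ is the only one of $q_0,\dots,q_i$ that remains adjacent to $a$.
  If $s=\rho$, then $\{p,q\}=\{\pne,c\}$, and we have a face. Otherwise $pqs$ is a
  triangle of the frame $F_a$, and so it bounds a face of $F_a$. The only face of
  $F_a$ that has an edge in $D$ and lies outside the polygon $q_0\cdots q_i$ is
  $(\pne,c,u)$, and $u$ is not a vertex of $F''$. Thus $pqs$ lies in this polygon
  and bounds a face of $F''$.

  The only pole that gains neighbors is $\pne$, and its new neighbors are hidden
  by $a$. By~\ref{h:side} they are not adjacent to $\psw$. Hence $F''$ is a proper
  frame.

  \emph{Property (iii).} Suppose that a chord of $H$ joins a vertex $p$ of the
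  $\pne$-staircase to a vertex $q$ of the $\pse$-staircase. As $\rho$ lies on both
  of these induced paths, $p,q\ne\rho$. So $q\in\Pi_b$, and $p$ lies in
  $\Pi_a\setminus\{a\}$ or is hidden by $a$. The endpoints of the edges in $D$ are
  neighbors of $a$ other than $b$, and by~\eqref{eq:outermost} none of them lies
  in $\Pi_b$. Therefore $pq$ is an edge of $G_0(P)$. By~\eqref{eq:outermost} the
  point $p$ is hidden by $a$, and by the assumption of Case~2 we have $q\ne b$.

  Let $h$ be the leftmost hidden point, which is hidden by $b$
  by~\eqref{eq:leftmost}. By~\ref{h:high} and its mirror image, $p$ lies above $W$
  and $h$ lies below $W$. Hence
  \[
    y_q<y_b<y_h<y_p.
  \]
  Since $b$ is the only point of $P$ in $\SE(h)$, we have $x_q<x_h$. By the choice
  of $h$ we have $x_h<x_p$. So $h\in\bx(p,q)$, which is impossible for an edge of
  $G_0(P)$.
\end{proof}

\subsection{Completing the Proof}\label{sec:finish}

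By Lemma~\ref{lem:frame}(b), the graph $H$ from Lemma~\ref{lem:surgery} has a
Hamiltonian cycle. The neighbors of $\rho$ on this cycle are two of $a,b,c$.
Replace the two edges at $\rho$ by the corresponding path from
Lemma~\ref{lem:pocket}(b). The result is a Hamiltonian cycle of $G_1(P)$. This
proves Theorem~\ref{thm:main} for sets in general position.

For an arbitrary set $P$, take a sequence of perturbed copies in general position
that converges to $P$. In each copy, fix a Hamiltonian cycle of $G_1$ and a
smallest certifying square for each of its edges. On a subsequence, the cycle is
always the same and all the squares converge. The limit square for an edge $pq$
has side length $\|p-q\|_\infty$ and has $p$ and $q$ on its boundary. A point of
$P$ in its interior has its perturbed copy in all but finitely many of the
approximating squares, so there is at most one such point. Hence the cycle lies in
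$1$-$\GG_\square(P)$. \qed

\section{Lower Bounds}\label{sec:lower}

\lowerprop*
\begin{proof}
  For $P=\{(i,2i):1\le i\le n\}$, the box of two nonconsecutive points has a third
  point in its interior. So $0$-$\DG_\square(P)$ is a path.

  For the second statement, let $P$ consist of the three vertices of $K$ and two
  points in its interior. A homothet of $K$ that contains two vertices of $K$
  contains all of $K$. Hence the three vertices are pairwise nonadjacent in
  $1$-$\DG_K(P)$, whereas a cycle of length five has no independent set of size
  three.
\end{proof}

Order $0$ can fail for proper frames as well, so the work in
Section~\ref{sec:cycles} cannot be avoided. Take the origin together with the
images of $(10,11)$ and $(30,1)$ under the four rotations by multiples of
$90^\circ$. No point has two opposite quadrants empty. A square that contains the
origin and $(30,1)$ has $(10,11)$ or $(11,-10)$ in its interior. The box of any
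two images of $(30,1)$ also has a point in its interior. So five of the nine
points are pairwise nonadjacent in the graph of order $0$. All of this remains
true after a small perturbation into general position.

\section{Conclusions}

The least order that guarantees a Hamiltonian Delaunay or Gabriel graph is $1$ for
every parallelogram. The main remaining problem is the Euclidean conjecture of
Abellanas et al.~\cite{abghnr09}, for which our proof gives no new bound. We rely
on the fact that the Delaunay graph of squares has no separating triangle, both
for $P$ and after the deletion of a point. For disks, separating triangles do
occur, and retriangulating around one of their vertices can create new ones. Can
the toughness of Euclidean Delaunay triangulations be used to control this effect?

By Proposition~\ref{prop:lower}, triangles require order at least $2$. Is order $2$
enough for them? More generally, it would be interesting to characterize the
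convex bodies for which order $1$ suffices, and to narrow the gap between $2$ and
the bound of $24$ from~\cite{bcss20} for the least order that works for all convex
bodies.

\begin{thebibliography}{99}

\bibitem{abghnr09} M.~Abellanas, P.~Bose, J.~Garc\'ia, F.~Hurtado, C.~M.
  Nicol\'as, and P.~Ramos. On structural and graph theoretic properties of higher
  order Delaunay graphs. \emph{Internat. J. Comput. Geom. Appl.}, 19(6):595--615,
  2009.

\bibitem{aafhkmu09} B.~M. \'Abrego, E.~M. Arkin, S.~Fern\'andez-Merchant,
  F.~Hurtado, M.~Kano, J.~S.~B. Mitchell, and J.~Urrutia. Matching points with
  squares. \emph{Discrete Comput. Geom.}, 41(1):77--95, 2009.

\bibitem{bms16} A.~Biniaz, A.~Maheshwari, and M.~Smid. Bottleneck matchings and
  Hamiltonian cycles in higher-order Gabriel graphs. In \emph{Abstracts of the
  32nd European Workshop on Computational Geometry (EuroCG)}, 2016.

\bibitem{bcss20} P.~Bose, P.~Cano, M.~Saumell, and R.~I. Silveira. Hamiltonicity
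  for convex shape Delaunay and Gabriel graphs. \emph{Comput. Geom.}, 89:101629,
  2020.

\bibitem{chktw18} J.~Cardinal, M.~Hoffmann, V.~Kusters, Cs.~D. T\'oth, and
  M.~Wettstein. Arc diagrams, flip distances, and Hamiltonian triangulations.
  \emph{Comput. Geom.}, 68:206--225, 2018.

\bibitem{ctl91} M.~S. Chang, C.~Y. Tang, and R.~C.~T. Lee. 20-relative
  neighborhood graphs are Hamiltonian. \emph{J. Graph Theory}, 15(5):543--557,
  1991.

\bibitem{d87} M.~B. Dillencourt. A non-Hamiltonian, nondegenerate Delaunay
  triangulation. \emph{Inform. Process. Lett.}, 25(3):149--151, 1987.

\bibitem{d90} M.~B. Dillencourt. Hamiltonian cycles in planar triangulations with
  no separating triangles. \emph{J. Graph Theory}, 14(1):31--49, 1990.

\bibitem{ksv15} T.~Kaiser, M.~Saumell, and N.~Van Cleemput. 10-Gabriel graphs are
  Hamiltonian. \emph{Inform. Process. Lett.}, 115(11):877--881, 2015.

\bibitem{s96} D.~P. Sanders. On Hamilton cycles in certain planar graphs.
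  \emph{J. Graph Theory}, 21(1):43--50, 1996.

\bibitem{ty94} R.~Thomas and X.~Yu. 4-connected projective-planar graphs are
  Hamiltonian. \emph{J. Combin. Theory Ser. B}, 62(1):114--132, 1994.

\bibitem{w31} H.~Whitney. A theorem on graphs. \emph{Ann. of Math.},
  32(2):378--390, 1931.

\end{thebibliography}

\end{document}
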